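# Almost optimal uniform counting for generic systems of forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a generic system of one polynomial of degree $d$ and $r$ linear forms, evaluated at the points of $\mathbb Z^n$ of norm at most $t$. Bandi, Ghosh and Han showed that all boxes of volume $t^{-\kappa}$ in a bounded region simultaneously contain the expected number of values if $\kappa<(n-r-d)/((r+1)(r+2))$. No exponent above $n-r-d$ is possible. For quadratic systems and for nondegenerate systems of higher degree, we reach $n-r-d-2$. For nondegenerate homogeneous systems and boxes such as cubes, we reach $n-r-d-O_{d,r}(1/n)$. For $r=0$ and $n\ge5$, this answers a question of Kelmer and Yu.

## 1. Results

Let $d\ge2$ be even, $m>d$, $0\le b\le r$ and $n=m+b+r$. Write row vectors as $(x,y,z)\in\mathbb R^m\times\mathbb R^b\times\mathbb R^r$, and put
$$F_0=\Phi(x)+P(y,z),\qquad M_0=z,\qquad \Phi(x)=\sum_{i=1}^m\pm x_i^d .$$
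Both signs occur in $\Phi$, and $P$ is a polynomial of degree less than $d$ in $y$. We consider the systems
$$F(v)=\lambda F_0(vg),\qquad M(v)=M_0(vg)g',$$
with $(\lambda,g,g')\in\mathbb R^\times\times \mathrm{SL}_n(\mathbb R)\times \mathrm{GL}_r(\mathbb R)$. "Almost every" refers to Haar measure. These include all the systems of [BGH]. The case $r=0$ is that of [KY].

Fix a norm $\|\cdot\|$ on $\mathbb R^n$, and set
$$E=n-r-d,\qquad N(I,t)=\#\{v\in\mathbb Z^n:\|v\|\le t,\ (F,M)(v)\in I\}.$$
Fix $\kappa_0,\dots,\kappa_r\ge0$ with sum $\kappa$, and $0\le\eta_0<d$, $0\le\eta<1$. A box $I=I_0\times\dots\times I_r$ is *admissible* if $|I_i|\ge t^{-\kappa_i}$ for all $i$, and
$$I_0\subset[-t^{\eta_0},t^{\eta_0}],\qquad I_1,\dots,I_r\subset[-t^\eta,t^\eta].$$
The system has *uniform counting* if there are $c,\nu>0$ such that, uniformly over all admissible boxes,
$$N(I,t)=c\,|I|\,t^{E}\,\bigl(1+O(t^{-\nu})\bigr).\tag{1}$$
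This is impossible for $\kappa>E$, since the main term can then tend to zero.

### Previous results

- Bandi, Ghosh and Han proved (1) for $\kappa<E$ along one nested family of targets chosen in advance [BGH, Theorem 1.1]. Their uniform result [BGH, Theorem 1.3] requires $\kappa<E/((r+1)(r+2))$, even for $\eta_0=\eta=0$.
- For $r=0$, Kelmer and Yu [KY, Theorem 2] proved uniform counting when $2\kappa+\eta_0<n-d$. They asked whether the exponent $(n-d)/2$ is best possible or an artifact of the proof. The same factor $1/2$ occurs for ternary forms in [B] and [GK].

Both [BGH] and [KY] use Rogers' second moment formula, following Athreya and Margulis [AM]. Kleinbock and Skenderi [KS] obtained sharp Khintchine-type criteria for a fixed target. I know of no improvement of the uniform ranges above.

### New results

Let $\gamma=d-\max(|\alpha|+\eta|\alpha'|)$, where the maximum is over the monomials $y^\alpha z^{\alpha'}$ of $P$. Put $\gamma=d$ if $P=0$. We assume $\gamma>0$, which is automatic if $\eta=0$ or $\deg P\le d$. Some such assumption is needed, also in [BGH]: if $P=z_1^D$ with $D\eta>d$, some admissible boxes have no real preimage of norm at most $t$.

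**Theorem 1.** *Put*
$$k=2\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad \ell=\frac{k(m-2)}{2(m-1)},\qquad\theta=\kappa+\eta_0+r\eta .$$
*Almost every system has uniform counting if either*

*(i) $\theta<E-\kappa$, or*

*(ii) $\theta<\ell\,(E-\kappa)$ and $\theta<\gamma k(m-d)/d$.*

Take $\eta_0=\eta=0$, and suppose that $b=0$ or $m\ge3d/2$. The latter always holds for $d=2$. Then the last inequality in (ii) follows from $\kappa<E$. Indeed, $\gamma=d$ if $b=0$, while in general $\gamma\ge1$ and $k\ge d+2b$. Hence uniform counting holds for
$$\kappa<\max\Big(\frac12,\frac{\ell}{\ell+1}\Big)E .$$
Since $k\ge m-2+2b$, we have $2(\ell+1)>m-1+b>E$. So this range contains **every $\kappa\le E-2$**. Here are some thresholds for $d=2$, $b=0$.

| $(n,r)$ | Previously | Theorem 1 | Upper limit $E$ |
|---|---|---|---|
| $(5,0)$ | 1.5 | 1.8 | 3 |
| $(11,1)$ | 1.33 | 6.53 | 8 |
| $(101,0)$ | 49.5 | 97.04 | 99 |
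| $(101,2)$ | 8.08 | 95.08 | 97 |

The second theorem makes the remaining gap tend to zero.

**Theorem 2.** *Given $d$, $r$ and $0<a\le1$, there is $C=C(d,r,a)$ with the following property. Let $b=0$, and let $P$ be zero or a form of degree $d$. If*
$$\kappa\le E-\frac Cn,\qquad \kappa_0\ge a\kappa,\qquad \eta\le1-a,$$
*then almost every system has uniform counting.*

For $d=2$, this covers almost every pair $(Q,M)$ with $Q|_{\ker M}$ indefinite. Taking all $\kappa_i$ equal gives, for large $t$,
$$\sup_{|\xi|_\infty\le t^{1/2}}\ \min_{v\in\mathbb Z^n,\ \|v\|\le t}|(F,M)(v)-\xi|_\infty\le t^{-(E-C/n)/(r+1)}.$$
Only $O(t^E)$ values lie in a unit box, so no exponent above $E/(r+1)$ is possible. The corresponding threshold in [BGH, Corollary 1.4] is $E/((r+1)^2(r+2))$, for bounded $\xi$.

The full range $\kappa<E$ is not reached here. For a single quadratic form in three or four variables, we only recover the known range.

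### Method

For Theorem 1 we decompose the target into frequencies. Low frequencies are handled by one event, independent of the target. At high frequencies, the curvature of $\Phi$ gives cancellation in the terms of Rogers' $k$-th moment formula.

That formula requires $k<n$, whereas Theorem 2 needs moments of order about $n^2$. We show that the near-solutions for each target split into few classes, in each of which any $cn^2$ values of $F$ can be perturbed independently. The classical moment argument behind Khintchine's inequality then applies locally.

## 2. Preliminaries

Write $e(u)=e^{2\pi iu}$, and $|\cdot|$ for Euclidean norms. Both proofs allow all the exponents $\kappa_i,\eta_0,\eta$ to be increased slightly. Constant factors in the definition of admissibility are therefore harmless.

We may assume $\lambda=1$ and $g'=1$. Indeed, replace $g$ by $g\operatorname{diag}(\pm c,c,\dots,c,1_b,g')$, with $c>0$ and the sign chosen to preserve the determinant. This changes $P$ without changing $\gamma$ or its homogeneity. A scalar factor in $F$ only rescales $I_0$.

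**Lemma 3.** *The image under $\Phi$ of Lebesgue measure on a ball has bounded density. For each $g$ there are $c,\nu>0$ such that*
$$\operatorname{vol}\{v:\|v\|\le t,\ (F,M)(v)\in I\}=c|I|t^E(1+O(t^{-\nu}))$$
*for all boxes $I$ on which $\xi_0=O(t^{\eta_0})$ and $\xi_1,\dots,\xi_r=O(t^\eta)$.*

*Proof.* Let $w(x,y)$ be smooth and supported in a fixed ball. Integrate by parts once in each $x_i$, using $\int_0^u e(\alpha s^d)\,ds\ll|\alpha|^{-1/d}$. This gives
$$\int w(x,y)e(\alpha\Phi(x))\,dx\ll\|w\|_{C^m}(1+|\alpha|)^{-m/d}.$$
As $m\ge d+1$, the measure $\Phi_*(w\,dx)$ has a bounded density $p_w(u,y)$, and
$$p_w(u,y)=p_w(0,y)+O(\|w\|_{C^m}|u|^{1/(2d)}).$$
The positive functional $\mu(w)=\int p_w(0,y)\,dy$ is a Radon measure, homogeneous of degree $E$. It is nonzero because $\Phi$ has nonsingular zeros.

We have $P(y,z)\ll t^{d-\gamma}$ for $|y|\ll t$ and $|z|\ll t^\eta$. Hence
$$\int w(x/t,y/t)1_I(F_0,z)\,dx\,dy\,dz=|I|t^E\bigl(\mu(w)+O(\|w\|_{C^m}t^{-\nu'})\bigr),$$
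where $\nu'=\min(\gamma,d-\eta_0)/(2d)$.

Let $B=\{(x,y):\|(x,y,0)g^{-1}\|\le1\}$. The relevant $z$-slices of the norm ball lie between the sets $(1\pm O(t^{\eta-1}))tB$. Approximate them from above and below by functions $w$ with $\|w\|_{C^m}\ll t^{m\nu}$ and $\mu(w)=\mu(B)+O(t^{-\nu})$. Taking $\nu$ small finishes the proof. ∎

We use three published results.

**Schmidt [S].** The number of primitive sublattices of $\mathbb Z^n$ of a given rank and of covolume at most $H$ is $O_n(H^n)$.

**Rogers [R]** (see also [SS, §2]). Let $\Lambda$ be a random unimodular lattice in $\mathbb R^n$, let $1\le k<n$, and let $h$ be bounded, measurable and compactly supported. Then
$$\mathbb E\Big(\sum_{u\in\Lambda}h(u)\Big)^k=\sum_UH(U)^{-n}J_U,\qquad J_U=\int_{U^n}\prod_{i=1}^kh(u_i).\tag{2}$$
Here $U$ runs over all rational subspaces of $\mathbb R^k$, and $H(U)$ is the covolume of $U\cap\mathbb Z^k$. The space $U^n$ consists of the $k\times n$ matrices with columns in $U$, with Euclidean measure, and the $u_i$ are the rows. By Schmidt's bound, $\sum_U H(U)^{-n}<\infty$. The case $k=1$ is Siegel's formula.

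**Van der Corput's bound** [SW, Proposition 2.1]. If $p$ is a real form of degree $d$, the integral of $e(p)$ over a fixed cube is $O((1+|p|)^{-1/d})$. Here $|p|$ is the norm of the coefficient vector.

Finally, any $j$-dimensional subspace of $\mathbb R^k$ is a graph with bounded slopes over some $j$ coordinates. In particular,
$$|J_U|\ll\|h\|_1^j\,\|h\|_\infty^{k-j},\qquad j=\dim U.\tag{3}$$

## 3. Proof of Theorem 1

Let $T$ run through the powers of $2$, and let $\varepsilon>0$ be small. In this section, $A\lessapprox B$ means $A\ll T^{O(\varepsilon)}B$. Put
$$\delta_i=T^{-\kappa_i-\varepsilon},\qquad\delta'=\delta_1\cdots\delta_r,\qquad S=T^{m+b}\delta',\qquad V=T^E\delta_0\delta'.$$

### Test functions

Fix a smooth $\phi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\phi(u-j)=1$. A *test function* is $f=\phi(F_0/\delta_0-a_0)\,W$, where
$$W=\prod_i\phi\Big(\frac{x_i}{T^{1-\varepsilon}}-a_i'\Big)\prod_i\phi\Big(\frac{y_i}{T^{1-\varepsilon}}-a_i''\Big)\prod_i\phi\Big(\frac{z_i}{\delta_i}-a_i\Big).$$
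The shifts are integers with $a_i',a_i''\ll T^\varepsilon$, $a_0\delta_0\ll T^{\eta_0}$, and $a_i\delta_i\ll T^\eta$ for $i\ge1$. The implied constants are fixed but arbitrary. There are $\lessapprox T^\theta$ test functions, and $\|f\|_1\ll V$ by Lemma 3.

Write $\Delta(f)=\sum_{u\in\Lambda}f(u)-\int f$, where $\Lambda=\mathbb Z^ng$. It suffices to find $\nu>0$, independent of small $\varepsilon$, such that almost surely
$$|\Delta(f)|\le VT^{-\nu}\quad\text{for all large $T$ and all test functions $f$.}\tag{4}$$
To see this, let $I$ be admissible at $t\in[T/2,T]$. Sum the test functions whose supports meet the region being counted, or those whose supports lie inside it. These sums bound its indicator function from above and below. By Lemma 3, both have integral $c|I|t^E$ up to a power saving. Each has $\lessapprox|I|/(\delta_0\delta')$ terms. So (4) implies (1) when $\varepsilon$ is small.

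In case (i), formulas (2) and (3) for the first two moments give $\mathbb E\,\Delta(f)^2\ll V$. Thus (4) fails at $T$ with probability $\lessapprox T^{\theta+2\nu}/V$, and Borel–Cantelli applies. From now on assume (ii).

### Decomposition

Put $L=T^d/\delta_0$, so that $V=S/L$, and put $\tilde F=(F_0-a_0\delta_0)/T^d$. Then
$$f=\frac WL\int\hat\phi(\alpha/L)\,e(\alpha\tilde F)\,d\alpha .$$
Use an even smooth partition of unity to split the integral into the ranges $|\alpha|\ll R=1$ and $|\alpha|\asymp R=2,4,\dots$. The ranges with $R>LT^\varepsilon$ contribute $O_A(T^{-A})W$ for every $A$, and can be discarded.

Each remaining range contributes $(R/L)\,W\psi_R(R\tilde F)$. The $\psi_R$ are real and form a bounded family of Schwartz functions. For $R>1$, $\hat\psi_R$ is supported on $|\alpha|\asymp1$.

Next split each variable $x_i$ smoothly into a central range $|x_i|\ll\tau_iT$ with $\tau_i=R^{-1/d}$, and dyadic ranges $|x_i|\asymp\tau_iT$ with $R^{-1/d}<\tau_i\ll1$. This writes $f$ as a sum of $(\log T)^{O(1)}$ terms $(R/L)h$. For such a piece $h$, put
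$$\tau=\prod_i\tau_i,\qquad D_i=R\tau_i^d\ge1,\qquad D=\prod_iD_i=R^m\tau^d,\qquad V_R=S/R\ge VT^{-\varepsilon}.$$
It is enough to prove, for all pieces of all test functions,
$$|\Delta(h)|\le V_RT^{-2\nu}.\tag{5}$$

### Low pieces

Call $h$ *low* if $R\le T^\gamma$ and $D\le S\tau T^{-(2n+1)\varepsilon}$. The first inequality makes $RP/T^d$ bounded on the support of $W$, together with its derivatives in $y/T$ and $z$. Hence $h$ is smooth at scale $\tau_iT^{1-\varepsilon}/D_i$ in $x_i$, at scale $T^{1-\varepsilon}$ in $y$, and at scale $\delta_i$ in $z_i$.

Let $\Omega$ be the centred box whose half-sides are $T^\varepsilon$ times the reciprocals of these scales. Then
$$\operatorname{vol}\Omega\ll T^{2n\varepsilon}D/(S\tau)\le T^{-\varepsilon}.$$
The box $\Omega$ does not depend on the shifts, so there are only $(\log T)^{O(1)}$ such boxes. By Siegel's formula and Borel–Cantelli, almost surely none of them contains a nonzero vector of the dual lattice once $T$ is large. Outside $\Omega$, the transform $\hat h$ is negligible and rapidly decreasing. Poisson summation gives $\Delta(h)=O_{A,\Lambda}(T^{-A})$ for every low piece.

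### The other pieces

Apply (2) to $h$, and let $\dim U=j$. Lemma 3 and (3) give
$$|J_U|\ll V_R^{\,j}.\tag{6}$$
We claim that also
$$|J_U|\lessapprox B(j):=(S\tau)^jD^{k/2-j}.\tag{7}$$

Expand the $k$ factors $\psi_R$ as Fourier integrals, and fix their frequencies $\alpha_1,\dots,\alpha_k$. The integral over $U^n$ then factors. The $(y,z)$ factor is $O((T^b\delta')^j)$, as in (3). After rescaling, the factor belonging to the coordinate $x_l$ is
$$(\tau_lT)^j\int_U\prod_{i=1}^k\omega_i(u_i)\,du,\qquad \omega_i(u)=\chi(u)\,e(\pm\alpha_iD_lu^d).$$
Here $\chi$ has bounded support and is smooth at scale $T^{-\varepsilon}$. Unless $D_l\asymp1$, we have $|\alpha_i|\asymp1$, and $|u|\asymp1$ on the support of $\chi$.

The second derivative test gives $\|\hat\omega_i\|_\infty\lessapprox D_l^{-1/2}$. Since $\hat\omega_i$ decays rapidly beyond $T^{2\varepsilon}D_l$, we also have $\|\hat\omega_i\|_1\lessapprox D_l^{1/2}$. Parametrizing $U^\perp$ by $k-j$ coordinates, we obtain
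$$\Big|\int_U\prod_i\omega_i\Big|=\Big|\int_{U^\perp}\prod_i\hat\omega_i\Big|\lessapprox D_l^{(k-j)/2-j/2}.$$
Multiplying the factors proves (7).

Put $j_*=k-\ell=km/(2(m-1))$. For $j\le j_*$, use (6). For $j\ge j_*$, use (7) and the fact that $\log B(j)$ is affine in $j$. Since $j_*-k/2=j_*/m$,
$$B(j_*)=V_R^{j_*}\tau^{j_*(1-d/m)}\ll V_R^{k-\ell}.$$
If $D>S\tau T^{-(2n+1)\varepsilon}$, then $B(j)\lessapprox B(j_*)$ for $j_*\le j\le k$. Otherwise $R>T^\gamma$, because $h$ is not low. In that case the other endpoint satisfies
$$B(k)=V_R^k(R\tau D^{-1/2})^k\le V_R^k(R\tau D^{-1/d})^k=V_R^kR^{-k(m-d)/d}.$$

The term $U=\mathbb R^k$ equals $(\int h)^k$, so these estimates also bound $\int h$. As $k$ is even, we conclude that
$$\mathbb E\,\Delta(h)^k\lessapprox V_R^k\bigl(V^{-\ell}+T^{-\gamma k(m-d)/d}\bigr).$$
The probability that (5) fails for some piece that is not low is therefore
$$\lessapprox T^{\theta+2k\nu}\bigl(T^{-\ell(E-\kappa)}+T^{-\gamma k(m-d)/d}\bigr).$$
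By (ii), this is summable over $T$ when $\nu$ and $\varepsilon$ are small. Theorem 1 follows. ∎

## 4. Proof of Theorem 2

### 4.1. Set-up

In this section the constants $c_i,C_i,J,s_0$, and every $O(1)$ in an exponent, depend only on $d,r,a$. **They do not depend on $n$.** Multiplicative implied constants may depend on $n$ and the other fixed data. By enlarging $C$, we may assume that $n$ is as large as we wish. Recall that $m=n-r$.

By homogeneity, it suffices to treat Lebesgue almost every $g\in\mathrm{GL}_n^+(\mathbb R)$. Let $g$ be uniformly distributed in a small cube whose threefold dilate has closure in this group. Write $g=(X\,|\,Z)$, where $X$ consists of the first $m$ columns. Then
$$F(v)=\Phi(vX)+P(vZ),\qquad M(v)=vZ.$$
Again $T$ is a large power of $2$. An event holds *with high probability* (w.h.p.) if it fails with probability $O(T^{-\epsilon})$ for some $\epsilon>0$. Such an event holds almost surely for all large $T$. Rescale the norm so that $|v|\le\|v\|$.

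Let $C_*<C$ be a constant to be chosen at the end. Increase $\kappa_1,\dots,\kappa_r$ slightly, and increase $\kappa_0$ until the sum is $E-C_*/n$. With these new exponents, put $\delta_i=T^{-\kappa_i}$ and $\delta'=\delta_1\cdots\delta_r$. After halving $a$, we have $a\le1/2$, $\eta<1-a$ and
$$\delta_0\le T^{-an},\qquad V:=T^E\delta_0\delta'=T^{C_*/n}.$$
Until the last step, we use only $1\le V\le T$. So the other constants do not depend on $C_*$.

A *target* is a box $I=I_0\times I'$ of the grid with sides $\delta_0,\dots,\delta_r$ that meets $[-T^{\eta_0},T^{\eta_0}]\times[-T^\eta,T^\eta]^r$. There are $O(T^n)$ targets. It suffices to prove (1) for all targets and all integers $t\in[T/2,T]$. Indeed, the original admissible boxes lie between unions of targets whose volumes agree up to a power saving.

For a target $I$, define
$$\mathcal S_I=\{v\in\mathbb Z^n:|v|\le T,\ M(v)\in I'\},\qquad \mathcal P_I=\{v\in\mathcal S_I:\operatorname{dist}(F(v),I_0)\le T^7\delta_0\}.$$
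The set $\mathcal S_I$ depends only on $Z$.

### 4.2. Configurations of bounded size

For a symmetric $d$-tensor $A$, let $\langle A,F\rangle$ be the linear pairing with $\langle v^{\otimes d},F\rangle=F(v)$.

**Lemma 4.** *Fix $J$. Let $1\le j,\varrho\le J$, $H>0$ and $\xi\in\mathbb R^{r+1}$. Consider the event that there exist:*

- *a primitive lattice $\Gamma\subset\mathbb Z^n$ of rank $j$ and covolume at most $H$;*
- *independent $w_1,\dots,w_j\in\Gamma$ with $|w_l|\le2T$ and $|M_i(w_l)-\xi_i|\le\delta_i$ for all $l$ and $1\le i\le r$;*
- *independent integer tensors $A_1,\dots,A_\varrho\in\operatorname{Sym}^d(\mathbb R\Gamma)$ with $|A_l|\le T^J$ and $|\langle A_l,F\rangle-\xi_0|\le T^J\delta_0$.*

*For large $n$, its probability is $\ll T^{O_J(1)}(H/T^j)^n\delta_0^{\varrho-j}$.*

*Proof.* There are $O(H^n)$ choices of $\Gamma$. For each, there are $\ll T^{O_J(1)}$ choices of the $w_l$ and $A_l$, since they lie in spaces of dimension $O_J(1)$. Fix these choices.

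As $|w_1\wedge\dots\wedge w_j|\ge1$, the numbers $M_i(w_l)$ have bounded joint density. Now condition on $Z$. The columns of $X$ are independent. By van der Corput's bound, the characteristic function of $(\langle A_l,F\rangle)_l$ is
$$\ll\Big(1+\Big|\sum_l\alpha_lA_l\Big|\Big)^{-m/d}.$$
If $m/d>J$, its integral is $\ll|A_1\wedge\dots\wedge A_\varrho|^{-1}\le1$. So this vector also has bounded density.

The probability for fixed choices is thus $\ll(\delta')^j(T^J\delta_0)^\varrho$. Finally, $\delta_0\delta'\le T^{-n+r+d+1}$. ∎

The next proof adapts Castelnuovo's classical argument on the conditions that points impose on polynomials.

**Lemma 5.** *Given $J$, there is $C_1$ such that w.h.p.*
$$|\mathcal P_I\cap\Pi|\ll T^{C_1/n}$$
*for every target $I$ and every affine subspace $\Pi$ of dimension at most $J$.*

*Proof.* Let $N_j$ be the maximum of $|\mathcal P_I\cap\Pi|$ over all targets and all $\Pi$ with $\dim\Pi\le j$. Then $N_0\le1$. Put $D_j=\binom{j+d-1}{j}$. Suppose that $\dim\Pi=j\ge1$ and that $\mathcal A=\mathcal P_I\cap\Pi$ has more than $D_jN_{j-1}$ points.

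Regard points as evaluation functionals on polynomials of degree less than $d$. Choose $\mathcal A_0\subset\mathcal A$ giving a basis of the span of the functionals from $\mathcal A$. Then $|\mathcal A_0|\le D_j$.

Successively choose $u_1,\dots,u_j\in\mathcal A$ so that $v,u_1,\dots,u_j$ are affinely independent for every $v\in\mathcal A_0$. This is possible, since each choice need only avoid $D_j$ affine subspaces of dimension less than $j$.

By Cramer's rule, there is an integer-valued function $\lambda_l$ on $\mathcal A_0\cup\{u_l\}$, of size at most $T^{O(1)}$, with $\lambda_l(u_l)\ne0$ and
$$\sum_v\lambda_l(v)p(v)=0\qquad(\deg p<d).$$
Put $A_l=\sum_v\lambda_l(v)v^{\otimes d}$. This tensor is unchanged when all the points are translated. Hence $A_l\in\operatorname{Sym}^d(\mathbb R\Gamma)$, where $\Gamma=\mathbb Z^n\cap(\Pi-\Pi)$. Since $\sum_v\lambda_l(v)=0$, we also have $|\langle A_l,F\rangle|\le T^{O(1)}\delta_0$.

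The $A_l$ are independent. Suppose that $\sum t_lA_l=0$. Then $\lambda=\sum t_l\lambda_l$ annihilates all polynomials of degree at most $d$. Take an affine function $\varphi$ that vanishes at $u_1,\dots,u_j$ and at no point of $\mathcal A_0$. Testing $\lambda$ on $\varphi p$ with $\deg p<d$ shows that $\lambda$ vanishes on $\mathcal A_0$. Affine independence of the $u_l$ then gives $t_l=0$ for all $l$.

Apply Lemma 4 with a larger $J$, with $\xi=0$ and $\varrho=j$, and with $w_l=u_l-v$ for some $v\in\mathcal A_0$. No union bound over targets is needed, because $\xi=0$. If $C_1$ is large, then w.h.p. every such $\Gamma$ has covolume greater than $T^{j-C_1/n}$.

Since $\Gamma$ contains $j$ independent vectors of length at most $2T$,
$$|\mathcal A|\ll T^j/\operatorname{covol}\Gamma\le T^{C_1/n}.$$
Thus $N_j\ll N_{j-1}+T^{C_1/n}$, which proves the lemma. ∎

**Lemma 6.** *Given $s_0$ and $0<c_0\le a$, there is $J$ such that the following holds w.h.p. For every target, and every set $\mathcal Q\subset\mathcal P_I\setminus\{0\}$ of pairwise nonproportional vectors, there is a subspace $U$ of dimension at most $J$ such that*
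$$|v_1\wedge\dots\wedge v_s|\ge T^{s-c_0}\tag{8}$$
*for all distinct $v_1,\dots,v_s\in\mathcal Q\setminus U$ with $s\le s_0$.*

*Proof.* Take $J=s_0(\lfloor2/c_0\rfloor+1)$. For $\mathcal A\subset\mathcal P_I$, let $U$ be its linear span and $j=\dim U$. Let $H$ be the covolume of $U\cap\mathbb Z^n$, and $\varrho$ the rank of $\{v^{\otimes d}:v\in\mathcal A\}$. Define
$$\pi(\mathcal A)=(H/T^j)^n\delta_0^{\varrho-j},\qquad\pi(\emptyset)=1.$$
By Lemma 4 and a union bound over targets, w.h.p. $\pi(\mathcal A)\ge T^{-2n}$ whenever $|\mathcal A|\le J$.

Start with $\mathcal A=\emptyset$. Suppose that (8) fails for some $v_1,\dots,v_s\in\mathcal Q\setminus U$. We add at most $s_0$ points to $\mathcal A$, multiplying $\pi$ by at most $T^{-c_0n}$.

If the $v_i$ are independent modulo $U$, add them all. Both $j$ and $\varrho$ increase by $s$, and $H$ is multiplied by at most $T^{s-c_0}$.

Otherwise, pass to a minimal subset that is dependent modulo $U$. Call it $v_1,\dots,v_s$ again, and add it. Here $s\ge2$. Then $j$ increases by $s-1$, and $H/T^j$ does not increase. The first $s-1$ points each increase $\varrho$ by one.

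The last point also increases $\varrho$. By minimality, some linear form $\varphi_1$ vanishes on $U,v_2,\dots,v_{s-1}$ but not at $v_s$. By nonproportionality, some linear form $\varphi_2$ vanishes at $v_1$ but not at $v_s$. Then $\varphi_1\varphi_2^{d-1}$ vanishes at all the earlier points but not at $v_s$. So $\pi$ is multiplied by at most $\delta_0\le T^{-c_0n}$.

The process must stop after at most $2/c_0$ steps. ∎

### 4.3. From bounded size to size $n^2$

Put
$$x_v=vX/T,\qquad G_v=(v/T)^{\mathsf T}\,\nabla\Phi(x_v),\qquad \rho=T^{-a/2},\qquad\beta=T^{-a}.$$
The matrix $G_v$ is the gradient of $T^{-d}F(v)$ with respect to $X$. For $|v|\le T$, it and its derivatives in $X$ are bounded. Note that $\beta\rho\ge1/T$.

Call a set *$(s,\sigma)$-free* if
$$\Big|\sum_{i=1}^j\alpha_iG_{v_i}\Big|\ge\sigma|\alpha|$$
for all $j\le s$, all distinct elements $v_1,\dots,v_j$, and all $\alpha\in\mathbb R^j$.

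Take $c_0=a/(20d)$ in Lemma 6. By (8), any $s\le s_0$ of the vectors $v/T$, with $v\in\mathcal Q\setminus U$, have least singular value $\gg T^{-c_0}$. Also $|x_v|\gg T^{-c_0}$, because $|vZ|\ll T^{1-a}$. Hence $|\nabla\Phi(x_v)|\gg T^{-(d-1)c_0}$. It follows that
$$\mathcal Q\setminus U\ \text{ is }(s_0,\rho^{1/9})\text{-free}.\tag{9}$$
We need three estimates to increase $s_0$.

**Counting by volume.** Put $\varpi=\max\{1,(T^{1/n}\delta')^{-1/m}\}$, so that $\varpi\le\beta T$. With high probability, there is no integer vector $w$ with $0<|w|<\varpi$ and $|M_i(w)|\le\delta_i$ for all $i\ge1$. This is trivial if $\varpi=1$. Otherwise the failure probability is
$$\ll\sum_{0<|w|<\varpi}\delta'|w|^{-r}\ll\varpi^m\delta'=T^{-1/n}.$$
This event depends only on $Z$, and we assume it from now on.

Points of $\mathcal S_I$ are then $\varpi$-separated, and their $M$-values differ by $O(1)$. So each ball of radius $\varpi/T$ contains $x_v$ for only $O(1)$ points $v\in\mathcal S_I$. Put $S=T^{m+1/n}\delta'$. For every $X$ under consideration and every $\mathcal E\subset(\mathbb R^m)^j$,
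$$\#\{(v_i)\in\mathcal S_I^j:(x_{v_i})\in\mathcal E\}\ll S^j\operatorname{vol}(\text{$\beta$-neighbourhood of }\mathcal E).\tag{10}$$
Note that $S\delta_0T^{-d}=VT^{1/n}$.

**Local densities.** Let $X$ be uniform in a cube of side $\asymp\beta$. Suppose that, at its centre, $G_{v_1},\dots,G_{v_j}$ have least singular value $\gg\rho$. Then $(F(v_1),\dots,F(v_j))$ has density
$$\ll(\beta T^d)^{-j}\,|G_{v_1}\wedge\dots\wedge G_{v_j}|^{-1},\tag{11}$$
with the gradients evaluated at the centre. Indeed, they vary by $O(\beta)=o(\rho)$ on the cube. On each slice parallel to their span, the map is therefore injective, with Jacobian $\asymp T^{dj}|G_{v_1}\wedge\dots\wedge G_{v_j}|$. Integrating over the slices gives (11).

**Anticoncentration.** Put $\mathsf G(x)=x^{\mathsf T}\nabla\Phi(x)$, so that $X^{\mathsf T}G_v=\mathsf G(x_v)$.

**Lemma 7.** *Let $x_1,x_2,\dots$ be independent and uniform in a fixed ball of $\mathbb R^m$, and let $0<\sigma<1$.*

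*(a) If $2\le s\le m/2$ and $\sigma\ll|\alpha_i|\ll1$, then, uniformly in the matrix $A$,*
$$\mathbb P\Big(\sum_{i=1}^s\alpha_i\mathsf G(x_i)=A+O(\sigma^3)\Big)\ll\sigma^{sm/(6d)}.$$

*(b) Uniformly over spaces $\mathcal W$ of matrices with $\dim\mathcal W\le m^2/(108d)$,*
$$\mathbb P\bigl(\operatorname{dist}(\mathsf G(x_1),\mathcal W)=O(\sigma^3)\bigr)\ll\sigma^{m/(12d)}.$$

*Proof.* (a) Put $u=\lfloor s/2\rfloor\ge s/3$. Let $L\subset\mathbb R^m$ be a subspace of dimension at most $u$. The probability that $x_1$ or $\nabla\Phi(x_1)$ is within $O(\sigma)$ of $L$ is
$$\ll\sigma^{(m-u)/(d-1)}\le\sigma^{m/(2d)}.\tag{12}$$
To see this, write $L$ as a graph with bounded slopes and fix the base coordinates. Each other coordinate, or its $(d-1)$-st power, is then confined to an interval of length $O(\sigma)$.

Select $u$ of the $x_i$, each time taking the one farthest from the span of those already selected. There are $O(1)$ possible selections, so we may treat them separately. Label the selected points $x_1,\dots,x_u$.

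If the last distance is at most $\sigma$, then at least $u$ other points lie within $\sigma$ of the span of $x_1,\dots,x_{u-1}$. By (12), this has probability $\ll\sigma^{um/(2d)}$.

Otherwise $x_1,\dots,x_u$ have least singular value $\gg\sigma$. Indeed, their Gram–Schmidt matrix is a unit triangular matrix with entries bounded by $1$, times the diagonal matrix of distances.

Condition on the unselected points. A sum of $u$ matrices $\mathsf G(x_i)$ has rank at most $u$. So the event is either impossible or implies
$$\sum_{i\le u}\alpha_i\,x_i^{\mathsf T}\nabla\Phi(x_i)=A'+O(\sigma^3),$$
where $A'$ is a fixed matrix of rank at most $u$. Multiply on the left by the vectors dual to $x_1,\dots,x_u$, which have norm $O(1/\sigma)$, and divide by $\alpha_i$. Each $\nabla\Phi(x_i)$ with $i\le u$ is then within $O(\sigma)$ of the row space of $A'$. Again (12) gives probability $\ll\sigma^{um/(2d)}$.

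(b) Let $p$ be the probability in question, and let $s=\lfloor m/2\rfloor$. With probability at least $p^s$, the sum $\sum_{i\le s}\mathsf G(x_i)$ lies within $O(\sigma^3)$ of a bounded part of $\mathcal W$. Cover that part by $O(\sigma^{-3\dim\mathcal W})$ balls of radius $\sigma^3$. Since $3\dim\mathcal W\le sm/(12d)$, part (a) gives $p^s\ll\sigma^{sm/(12d)}$. ∎

**Lemma 8.** *There are $s_0\ge2$ and $0<c_1\le1/2$ with the following property. Let $s_0\le s\le m/2$ and $\sigma\in\{\rho^{1/9},\rho^{1/3}\}$. Then w.h.p., for every target, every $(s,\sigma)$-free subset of $\mathcal P_I$ is $(c_1sm,\sigma^3)$-free.*

*Proof.* In a subset violating the conclusion, take a minimal tuple $v_1,\dots,v_j$ and a unit vector $\alpha$ with $|\sum\alpha_iG_{v_i}|<\sigma^3$. Then $s<j\le c_1sm$. Order the indices so that $|\alpha_i|$ is nonincreasing. We have
$$\sigma|\alpha_1|\le\Big|\sum_{i\le s}\alpha_iG_{v_i}\Big|\le\sigma^3+O(|\alpha_{s+1}|).$$
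Thus $|\alpha_i|\gg\sigma$ for $i\le s$. By minimality, $G_{v_1},\dots,G_{v_{j-1}}$ have least singular value at least $\sigma^3\ge\rho$.

Fix $Z$, $j$ and the target, and condition $X$ to lie in a cube of side $\asymp\beta$. Up to constants, these properties persist when we move $X$ to the centre and round $\alpha$ to $T^{-1}\mathbb Z^j$. There are $O(T^j)$ rounded vectors. By (10) and Lemma 7(a), the number of tuples in $\mathcal S_I^j$ having these properties somewhere in the cube is
$$\ll T^jS^j\sigma^{sm/(6d)}.$$

For each such tuple, (11) bounds the conditional probability that $v_1,\dots,v_{j-1}\in\mathcal P_I$ by
$$\ll\Big(\frac{T^7\delta_0}{\beta\rho T^d}\Big)^{j-1}\le(T^{8-d}\delta_0)^{j-1}.$$
Now use $S\delta_0T^{-d}\le T^2$, $S\le T^{n+1}$ and $\sigma\le T^{-a/18}$, and sum over the targets. The failure probability is
$$\ll T^{\,2n+11j-asm/(108d)}.$$
This is $O(T^{-n})$ if $c_1$ is small and $s_0$ is large in terms of $a$ and $d$. ∎

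**Proposition 9.** *There are constants $c_2,C_2>0$ and an even integer $q$, with $c_2n^2\le q\le m^2/(108d)$, such that the following holds w.h.p. For every target, $\mathcal P_I$ is a disjoint union of $O(T^{C_2/n})$ sets that are $(q,\rho)$-free and a remainder of $O(T^{C_2/n})$ points.*

*Proof.* Take $s_0$ from Lemma 8, then $J$ from Lemma 6, then $C_1$ from Lemma 5. By Lemma 5 applied to lines, $\mathcal P_I\setminus\{0\}$ splits into $O(T^{C_1/n})$ sets of pairwise nonproportional vectors.

From each set remove the subspace given by Lemma 6. By Lemma 5, this removes $O(T^{2C_1/n})$ points in total. By (9), the remaining sets are $(s_0,\rho^{1/9})$-free.

Lemma 8 shows that they are $(s_1,\rho^{1/3})$-free, where $s_1=\lfloor c_1m\rfloor$. A second application shows that they are $(c_1s_1m,\rho)$-free. ∎

### 4.4. The moment estimate

**Lemma 10.** *There is $C_3$ with the following property. Let $I$ be a target, and let $\psi$ be supported within distance $1$ of $I_0$, with $\|\psi\|_1\ll\delta_0$. For $j\le q$,*
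$$\int\ \sideset{}{^*}\sum_{v_1,\dots,v_j\in\mathcal S_I}\ \prod_{i=1}^j|\psi(F(v_i))|\,dX\ll(T^{C_3/n}V)^j.$$
*The integral is over the doubled cube of matrices $X$. The star restricts the sum to tuples whose gradients at $X$ have least singular value at least $\rho/2$.*

*Proof.* We bound the average over each cube of side $\asymp\beta$, evaluating $x_v$ and $G_v$ at its centre. Let $d_i$ be the distance from $G_{v_i}$ to the span of the preceding gradients. Only tuples with least singular value $\gg\rho$ contribute, so $d_i\gg\rho$. By (11), each contributes
$$\ll\prod_{i=1}^j\frac{\delta_0}{\beta T^dd_i}.$$
Moreover, $P$ varies by $O(T^{d-1})$ on $I'$. So for contributing tuples, each $\Phi(x_{v_i})$ lies in a fixed interval of length $O(\beta)$.

Fix $v_1,\dots,v_{i-1}$ and sum the $i$-th factor over $v_i$. Put $\sigma=T^{-12d/m}$, so that $\sigma^3\ge\beta$.

By (10) and Lemma 3, there are $O(\beta S)$ choices of $v_i$. Those with $d_i\ge\sigma^3$ therefore contribute $O(\sigma^{-3}S\delta_0T^{-d})$.

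By (10) and Lemma 7(b), only $O(S/T)$ choices have $d_i<\sigma^3$. Since $\beta\rho\ge1/T$, these contribute $O(S\delta_0T^{-d})$.

Each successive sum is thus $O(T^{36d/m+1/n}V)$. ∎

We now finish the proof of Theorem 2. Put $\delta^+=T^4\delta_0$ and $B=nq$. Choose a smooth real function $K$, supported in $[-1,1]$, with integral $1$ and with vanishing moments of orders $1,\dots,B$. For a target $I$, set
$$\varphi=1_{I_0}*\frac{K(\cdot/\delta^+)}{\delta^+},\qquad\psi=1_{I_0}-\varphi.$$
Then $\|\psi\|_\infty\ll1$ and $\|\psi\|_1\ll\delta_0$, and $\psi$ is supported within $\delta^+$ of $I_0$. Its moments of orders $0,\dots,B$ vanish. Hence $\psi=\Psi^{(B)}$ with $\|\Psi\|_\infty\ll(\delta^+)^B$.

With both sums over $v\in\mathcal S_I$, $\|v\|\le t$, we have
$$N(I,t)=\sum_v\varphi(F(v))+Y,\qquad Y=\sum_v\psi(F(v)).$$

**The main term.** Theorem 1(ii) applies to boxes with sides $T^3\delta_0,\delta_1,\dots,\delta_r$. Indeed, for these boxes $E-\kappa\ge3$, $\theta<n$ and $\gamma\ge da$. For large $n$, we have $3\ell>n$ and $ak(m-d)>n$.

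The function $\varphi$ has integral $\delta_0$, size $O(\delta_0/\delta^+)$ and derivative $O(\delta_0/(\delta^+)^2)$. Cut its support into $O(T)$ intervals of length $\delta^+/T=T^3\delta_0$, and apply Theorem 1 on each. Almost surely, and uniformly in $I$ and $t$,
$$\sum_v\varphi(F(v))=c|I|t^E(1+O(T^{-\nu}))\tag{13}$$
for some $\nu>0$.

**The error term.** Fix $Z$ for which (10) holds. Call $X$ *good* if the conclusion of Proposition 9 holds at $(X\,|\,Z)$. Take a smooth nonnegative partition of unity $\{\omega\}$ in $X$, at scale
$$\zeta=T^{6-d}\delta_0=T^{2-d}\delta^+\le 1/T.$$
On the support of one $\omega$, each $F(v)$ varies by $O(T^6\delta_0)$, and each $G_v$ varies by $O(\zeta)=o(\rho)$.

Suppose that the support of $\omega$ contains a good point $X^*$. Every $v$ that contributes to $Y$ anywhere on this support lies in $\mathcal P_I(X^*)$. Use the decomposition of Proposition 9 at $X^*$, and let $Y_{\mathcal Q}$ be the part of $Y$ coming from the free set $\mathcal Q$. By Hölder's inequality, on the support of $\omega$,
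$$Y^q\ll T^{C_2q/n}\Big(1+\sum_{\mathcal Q}Y_{\mathcal Q}^q\Big).\tag{14}$$
Expand $\int\omega Y_{\mathcal Q}^q\,dX$. Consider a term whose distinct vectors are $v_1,\dots,v_j$. Their gradients have least singular value at least $\rho/2$ throughout the support of $\omega$.

Suppose that some vector, say $v_1$, occurs exactly once. Let $\mathcal G$ be the Gram matrix of the gradients, and define the vector field
$$\mathcal V=\sum_i(\mathcal G^{-1})_{1i}\,G_{v_i}.$$
Then $\mathcal VF(v_1)=T^d$, and $\mathcal VF(v_i)=0$ for $i>1$. Since $|\mathcal G^{-1}|\ll\rho^{-2}\le T$, the derivatives of $\mathcal V$ of order $l\ge0$ are $O(T^{l+1})=O(T\zeta^{-l})$.

Write $\psi(F(v_1))=T^{-dB}\mathcal V^B\Psi(F(v_1))$, and integrate by parts $B$ times. The other factors $\psi(F(v_i))$ are annihilated by $\mathcal V$. (To justify this, first mollify $\Psi$, and then pass to the limit.) The term is
$$\ll\zeta^{nm}\,(\delta^+T^{1-d}/\zeta)^B=\zeta^{nm}T^{-nq}.$$
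There are $O(T^{nq})$ terms and $O(\zeta^{-nm})$ functions $\omega$. So all terms of this kind contribute $O(1)$ in total.

In each remaining term, every vector occurs at least twice, so $j\le q/2$. Its integrand is $O(\omega\prod_{i\le j}|\psi(F(v_i))|)$. Sum over the disjoint sets $\mathcal Q$ and over $\omega$, and apply Lemma 10. Together with (14), this gives
$$\int_{X\text{ good}}Y^q\,dX\ll T^{C_2q/n}\,(T^{C_3/n}V)^{q/2}.$$

Now recall that $V=T^{C_*/n}$. By Markov's inequality,
$$\mathbb P\bigl(X\text{ good},\ |Y|>VT^{-1/n}\bigr)\ll T^{(q/n)(1+C_2+C_3/2-C_*/2)}.$$
Since $q\ge c_2n^2$, the choice $C_*=2+2C_2+C_3+4/c_2$ makes this $O(T^{-2n})$. This choice does not depend on $n$.

There are $O(T^{n+1})$ pairs $(I,t)$. So w.h.p. $|Y|\le VT^{-1/n}$ for all of them. By Borel–Cantelli and (13), formula (1) holds almost surely for all targets. This proves Theorem 2. ∎

## References

[AM] J. Athreya and G. Margulis, *Values of random polynomials at integer points*, J. Mod. Dyn. 12 (2018), 9–16.

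[BGH] P. Bandi, A. Ghosh and J. Han, *A generic effective Oppenheim theorem for systems of forms*, J. Number Theory 218 (2021), 311–333.

[B] J. Bourgain, *A quantitative Oppenheim theorem for generic diagonal quadratic forms*, Israel J. Math. 215 (2016), 503–512.

[GK] A. Ghosh and D. Kelmer, *A quantitative Oppenheim theorem for generic ternary quadratic forms*, J. Mod. Dyn. 12 (2018), 1–8.

[KY] D. Kelmer and S. Yu, *Values of random polynomials in shrinking targets*, Trans. Amer. Math. Soc. 373 (2020), 8677–8695.

[KS] D. Kleinbock and M. Skenderi, *Khintchine-type theorems for values of subhomogeneous functions at integer points*, Monatsh. Math. 194 (2021), 523–554.

[R] C. A. Rogers, *Mean values over the space of lattices*, Acta Math. 94 (1955), 249–287.

[S] W. M. Schmidt, *Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height*, Duke Math. J. 35 (1968), 327–339.

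[SW] E. M. Stein and S. Wainger, *Oscillatory integrals related to Carleson's theorem*, Math. Res. Lett. 8 (2001), 789–800.

[SS] A. Strömbergsson and A. Södergren, *On a mean value formula for multiple sums over a lattice and its dual*, arXiv:2211.05454.
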